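\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\ccal}{{\mathcal C}}
\newcommand{\ncal}{{\mathcal N}}
\newcommand{\ocal}{{\mathcal O}}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Li}{Li}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Number variance of random zeros: a short proof]
{A short proof of the number variance asymptotics for random zeros on
complex manifolds}
\author{Claude}
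\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shiffman and Zelditch that the
volume, in a piecewise smooth domain $U$, of the common zero set of $k\le m$
Gaussian sections of the $N$-th power of a positive line bundle over a compact
$m$-dimensional K\"ahler manifold has variance asymptotic to
$N^{2k-m-1/2}\,\nu_{mk}\vol(\partial U)$, with $\nu_{mk}>0$. Since the total
volume of the zero set is not random, the variance is an integral over
$U\times U^c$. This set misses the diagonal, so no singular currents need to be
multiplied or smoothed. The constants $\nu_{mk}$ come out as series with positive
terms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this article is the fluctuation of the number of solutions, in a
fixed domain, of a random system of $m$ holomorphic equations of high degree in
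$m$ variables. Shiffman and Zelditch \cite{SZ3} found the asymptotics of the
variance of this number, and also of the volume of the solution set of $k<m$
equations. We give a new and much shorter proof of both results.

The basic example is the $\operatorname{SU}(m+1)$-invariant Gaussian polynomial
of degree $N$, which is a random section of the $N$-th power of the hyperplane
bundle over $\C{\mathbb P}^m$. In general, let $(L,h)$ be a positive Hermitian
holomorphic line bundle over a compact complex manifold $M$ of dimension $m$.
Distances and volumes refer to the K\"ahler form $\om=\frac i2\Theta_h$, and
$dV=\om^m/m!$. A {\it random section\/} of $L^N$ is $s=\sum c_jS_j$, where
$\{S_j\}$ is an orthonormal basis of $H^0(M,L^N)$ for the norm
$(\int_M\|s\|^2_{h^N}\,dV)^{1/2}$, and the $c_j$ are independent standard complex
Gaussian variables.

\begin{theo}\label{number}
Let $U\subset M$ be a domain with piecewise $\ccal^2$ boundary and no cusps. The
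number $\ncal^U_N$ of common zeros in $U$ of $m$ independent random sections of
$L^N$ satisfies
$$\var\big(\ncal^U_N\big)=N^{m-1/2}\left[\nu_{mm}\vol_{2m-1}(\partial U)
+O(N^{-1/2})\right],$$
where $\nu_{mm}>0$ depends only on $m$, and
$\nu_{11}=\zeta(3/2)/(8\pi^{3/2})$.
\end{theo}

The hypothesis on $U$ is that of \cite{SZ3}: near each boundary point, a
$\ccal^2$ diffeomorphism identifies $U$ and $\partial U$ with the interior and
the boundary of a closed polyhedral cone in $\R^{2m}$, which need not be convex.

Write $Z_{s_1,\dots,s_k}=\{s_1=\dots=s_k=0\}$. Since $\vol_0$ counts points,
Theorem \ref{number} is contained in the following result.

\begin{theo}\label{volume}
Let $U$ be as above, let $1\le k\le m$, and let $s_1,\dots,s_k$ be independent
random sections of $L^N$. Then
$$\var\big(\vol_{2m-2k}[Z_{s_1,\dots,s_k}\cap U]\big)
=N^{2k-m-1/2}\left[\nu_{mk}\vol_{2m-1}(\partial U)+O(N^{-1/2})\right],$$
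where
\begin{equation}\label{nu}
\nu_{mk}=\frac{\pi^{m-1/2}}8\sum_{n=1}^\infty\frac{b_n}{n^{m+1/2}}\,,\qquad
b_n=\frac{m!\,(m-1)!}{\pi^{2k}\,(m-k)!^2}\sum_{j=1}^k
\frac{\binom kj\binom{n-1}{j-1}}{m-j+1}\,.
\end{equation}
In particular $\nu_{mk}>0$, and
$\nu_{m1}=\frac18\,\pi^{m-5/2}\,\zeta(m+\frac12)$.
\end{theo}

These are Theorems 1.1 and 1.4 of \cite{SZ3}, where the remainder is
$O(N^{-1/2+\varepsilon})$. The one substantial outside input, both there and
here, is the off-diagonal asymptotics of the Szeg\H{o} kernel. We use the version
of Dai, Liu and Ma \cite{DLM} in place of that of \cite{SZ2}, and this accounts
for the removal of $\varepsilon$.

We now compare our argument with earlier work. In dimension one, the leading term
was predicted by Forrester and Honner \cite{FH}. The dilogarithmic potential for
the pair correlation of the zeros of one section comes from
\cite{BSZ1,ST,SZ3}, and the existence of scaling limits of correlations in all
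codimensions from \cite{BSZ2}. The proof in \cite{SZ3} writes the variance as an
integral over $\partial U\times\partial U$. This requires the $k$-th power of a
current that is singular on the diagonal of $M\times M$. The power is constructed
by smoothing, with the help of generic translates and degree bounds for
subvarieties, and a second approximation then justifies Stokes' theorem. Guo
\cite{Guo} has recently proved central limit theorems and a weighted form of
Theorem \ref{volume} by Wiener chaos methods; he relies on \cite{SZ3} to identify
the constant. We know of no earlier proof of the full theorem other than that of
\cite{SZ3}.

Our proof has three ingredients:

\begin{itemize}
\item The zero set has constant total volume, so the variance in $U$ is minus the
covariance between $U$ and $U^c=M\smallsetminus U$. Hence the pair correlation is
needed only off the diagonal. There it is a smooth form, and it can be computed
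by averaging over one section at a time (Theorem \ref{offdiag}).

\item The domain enters only through the measure of the set of short geodesic
segments that start in $U$ and end in $U^c$ (Lemma \ref{cross}). One estimate
covers smooth points and corners alike.

\item Writing $e^{-|x|^2}$ as a characteristic function shows that, in every
codimension, the limiting covariance density is a positive combination of dilates
of the single function $\Delta^2e^{-|x|^2}$ (Lemma \ref{model}). This gives
\eqref{nu}.
\end{itemize}

Passing to the complement is an old device. It goes back at least to Martin and
Yalcin \cite{MY} for Coulomb systems, and it underlies the prediction in
\cite{FH}; see \cite{KY} for stationary random measures and \cite{CE} for
determinantal processes on K\"ahler manifolds. Averaging over one section at a
time is used in \cite{SZ3} for the mean, and in \cite{Sh} for an upper bound on
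the variance. Lemma \ref{cross} is an application of Santal\'o's formula
\cite{Sa}. Our contribution is the observation that these devices together make
the intersection theory of singular currents unnecessary, and the computation in
Lemma \ref{model}. No result of \cite{SZ3} is assumed.

In \S\ref{background} we derive the expected zero distribution and state the
kernel asymptotics. In \S\ref{s-off} we prove the formula for the variance and
rescale its integrand. The theorems are proved in \S\ref{s-number}.

\section{Background}\label{background}

Throughout, $N$ is large enough that $L^N$ is very ample, and
$dd^c=\frac i{2\pi}\partial\bar\partial$. The covariance of a random section is
the Szeg\H{o} (or Bergman) kernel
$\Pi_N(z,w)=\sum S_j(z)\otimes\overline{S_j(w)}$. We regard
$\Pi_N(z,z)=\sum\|S_j(z)\|^2$ as a function on $M$ and put
$$p_N(z,w)=\frac{\|\Pi_N(z,w)\|^2}{\Pi_N(z,z)\,\Pi_N(w,w)}\,.$$
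This is a smooth function with values in $[0,1]$. Since the sections separate
points, it equals $1$ exactly on the diagonal.

\subsection{Expected distribution of zeros}\label{EDZ}

For a random section $s$, let
$$\ell_s(z)=\log\frac{\|s(z)\|^2}{\Pi_N(z,z)}-\E\log|\xi|^2\,,\qquad
\al_N=\frac N\pi\,\om+dd^c\log\Pi_N(z,z)\,,$$
where $\xi$ is a standard complex Gaussian variable. Then $\ell_s(z)$ has mean
zero and a finite variance independent of $z$. Let $Y\subset M$ be a compact
complex submanifold of pure positive dimension. By Bertini's theorem, $s|_Y$
almost surely vanishes transversally, and the Poincar\'e--Lelong formula reads
\begin{equation}\label{PL}
\int_{Y\cap Z_s}\psi=\int_Y\big(\al_N\wedge\psi+\ell_s\,dd^c\psi\big)
\end{equation}
for smooth forms $\psi$.

Put $Z_0=M$ and $Z_j=Z_{s_1,\dots,s_j}$. Almost surely, each $Z_j$ is a
submanifold of codimension $j$. By \eqref{PL} with $Y=Z_{j-1}$ and induction,
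\begin{equation}\label{mass}
(m-j)!\,\vol_{2m-2j}(Z_j)=\int_{Z_j}\om^{m-j}
=\Big(\frac N\pi\Big)^j\int_M\om^m\,.
\end{equation}
So the integral of a fixed smooth form over $Z_j$, or over $Z_j\times Z_j$, is a
bounded random variable, and we may average over the sections one at a time. The
average of \eqref{PL} over $s$ is $\int_Y\al_N\wedge\psi$. Using this for
$s_k,s_{k-1},\dots,s_1$ in turn, we recover the formula of \cite{SZ1}:
\begin{equation}\label{mean}
\E\int_{Z_k}\psi=\E\int_{Z_{k-1}}\al_N\wedge\psi=\dots
=\int_M\al_N^k\wedge\psi\,.
\end{equation}

\subsection{Off-diagonal asymptotics for the Szeg\H{o} kernel}

Given $z\in M$, identify $T_zM$ unitarily with $\C^m$. We call
$u\mapsto\exp_z(u/\sqrt N)$ the {\it scaled coordinates\/} at $z$. In these
coordinates we trivialize $L$ by a unit frame that is parallel along the
geodesics issuing from $z$.

\begin{theo}\label{kernel}
There are constants $C,c,\delta>0$, with $\delta$ less than the injectivity
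radius of $M$, such that:
\begin{enumerate}
\item[i)] $(\pi/N)^m\,\Pi_N(z,z)=1+O(N^{-1})$ in $\ccal^4(M)$.
\item[ii)] $\Pi_N(z,w)$ and its covariant derivatives of order at most $4$ are
$O(N^{-\infty})$, uniformly for $\dist(z,w)\ge\delta$.
\item[iii)] In the scaled coordinates at $z$, for $|u|,|v|<\delta\sqrt N$ and
$0\le a\le4$, and uniformly in $z$,
\begin{multline*}
\Big|\nabla^a\Big[(\pi/N)^m\,\Pi_N(u,v)
-e^{u\cdot\bar v-\frac12|u|^2-\frac12|v|^2}\Big]\Big|\\
\le CN^{-1/2}(1+|u|+|v|)^Ce^{-c|u-v|}+O(N^{-\infty})\,.
\end{multline*}
\end{enumerate}
\end{theo}

Here $\nabla^a$ is any real partial derivative of order $a$ in $(u,v)$. Part (i)
is due to Catlin \cite{Ca} and Zelditch \cite{Ze}, and (ii) is
\cite[Proposition 4.1]{DLM}. Part (iii) is the leading term of
\cite[Theorem 4.18$'$]{DLM}; see also \cite[Theorem 4.2.1]{MM}. These two
references use the metric $\om/\pi$, and their leading term has a volume density
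factor $1+O(N^{-1/2}(|u|+|v|))$, which we have absorbed in the remainder.

\section{An off-diagonal formula for the variance}\label{s-off}

Let $\Li_2(x)=\sum_{n\ge1}x^n/n^2$ and $\Phi=\om^{m-k}/(m-k)!$. For forms
$\beta,\gamma$ on $M$, write $\beta\boxtimes\gamma=\beta(z)\wedge\gamma(w)$. On
the complement of the diagonal in $M\times M$, we have the smooth forms
$$A_N=\al_N\boxtimes\al_N\,,\qquad T_N=dd^c_z\,dd^c_w\Li_2(p_N)\,,$$
and we define a smooth function $\ka_N$ there by
\begin{equation}\label{kappa}
\ka_N\;dV\boxtimes dV=\big[(A_N+T_N)^k-A_N^k\big]\wedge(\Phi\boxtimes\Phi)\,.
\end{equation}

\begin{theo}\label{offdiag}
For every Borel set $U\subset M$,
$$\var\big(\vol_{2m-2k}[Z_{s_1,\dots,s_k}\cap U]\big)
=-\int_U\int_{U^c}\ka_N(z,w)\,dV(w)\,dV(z)\,,$$
and the integral converges absolutely.
\end{theo}

The dilogarithm comes from the following known identity (cf.\
\cite{BSZ1,ST,SZ3}).

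\begin{lem}\label{logcov}
Let $\xi_1,\xi_2$ be jointly complex Gaussian, each standard, and let
$p=|\E\,\xi_1\bar\xi_2|^2$. Then
$\cov\big(\log|\xi_1|^2,\log|\xi_2|^2\big)=\Li_2(p)$.
\end{lem}

\begin{proof}
We have $\log x=\int_0^\infty(e^{-a}-e^{-ax})\,da/a$. For fixed $x$ the integrand
has constant sign, so Fubini's theorem applies. From the Gaussian integral
$\E\,e^{-a|\xi_1|^2-b|\xi_2|^2}=[(1+a)(1+b)-abp]^{-1}$, the covariance is
$$\int_0^\infty\!\!\int_0^\infty\left[\frac1{(1+a)(1+b)-abp}
-\frac1{(1+a)(1+b)}\right]\frac{da\,db}{ab}
=\sum_{n=1}^\infty p^n\left(\int_0^\infty\frac{a^{n-1}\,da}{(1+a)^{n+1}}
\right)^2.$$
The last integral equals $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{offdiag}]
Let $\phi$ be a smooth form on $M\times M$ that vanishes near the diagonal, and
let $Y$ be as in \eqref{PL}. Applying \eqref{PL} in each variable gives
\begin{multline*}
\int_{(Y\cap Z_s)\times(Y\cap Z_s)}\phi=\int_{Y\times Y}\Big[A_N\wedge\phi
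+\ell_s(z)\,\al_N(w)\wedge dd^c_z\phi\\
+\ell_s(w)\,\al_N(z)\wedge dd^c_w\phi
+\ell_s(z)\,\ell_s(w)\,dd^c_z\,dd^c_w\phi\Big].
\end{multline*}
Since $\E\,\ell_s(z)^2$ is a finite constant, we may take expectations under the
integral. The two middle terms drop out, and
$\E\,\ell_s(z)\ell_s(w)=\Li_2(p_N(z,w))$ by Lemma \ref{logcov}. This function is
smooth near the support of $\phi$, so integration by parts yields
\begin{equation}\label{step}
\E\int_{(Y\cap Z_s)\times(Y\cap Z_s)}\phi
=\int_{Y\times Y}(A_N+T_N)\wedge\phi\,.
\end{equation}
The form $(A_N+T_N)\wedge\phi$ does not depend on $Y$, and it is again smooth and
zero near the diagonal. We can therefore iterate \eqref{step}, exactly as in
\eqref{mean}:
\begin{equation}\label{pair}
\E\int_{Z_k\times Z_k}\phi
=\E\int_{Z_{k-1}\times Z_{k-1}}(A_N+T_N)\wedge\phi=\dots
=\int_{M\times M}(A_N+T_N)^k\wedge\phi\,.
\end{equation}

Consider the random measure
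$\mu(B)=\vol_{2m-2k}(Z_k\cap B)=\int_{Z_k\cap B}\Phi$. In \eqref{mean} and
\eqref{pair}, take $\psi$ and $\phi$ to be test functions times $\Phi$ and
$\Phi\boxtimes\Phi$. We find that the finite signed measure
$\E(\mu\otimes\mu)-\E\mu\otimes\E\mu$ has density $\ka_N$ off the diagonal, and
in particular on $U\times U^c$. By \eqref{mass}, $\mu(U)+\mu(U^c)$ is almost
surely constant. Hence
\[\var\mu(U)=-\cov\big(\mu(U),\mu(U^c)\big)
=-\int_U\int_{U^c}\ka_N\,dV\,dV\,.\qedhere\]
\end{proof}

\subsection{Asymptotics of the covariance density}

Let $\om_0$ be the Euclidean K\"ahler form of $\C^m$. On $\C^m\times\C^m$, off
the diagonal, put
$$p_\infty(u,v)=e^{-|u-v|^2},\qquad A_\infty=\pi^{-2}\,\om_0\boxtimes\om_0\,,
\qquad T_\infty=dd^c_u\,dd^c_v\Li_2(p_\infty)\,.$$
Define $\ka_\infty$ by \eqref{kappa}, with $A_\infty,T_\infty,\om_0$ in place of
$A_N,T_N,\om$. By translation and unitary invariance, it is a function
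$\ka_\infty(r)$ of $r=|u-v|$.

\begin{lem}\label{scaling}
Let $\rho(r)=r^{-2m}(1+r)^{-3}$. Then $\ka_\infty=O(\rho)$. Uniformly for
$0<\dist(z,w)<\delta$,
$$N^{-2k}\ka_N(z,w)=\ka_\infty(r)+O\big(N^{-1/2}\rho(r)\big)\,,\qquad
r=\sqrt N\dist(z,w)\,.$$
Uniformly for $\dist(z,w)\ge\delta$, we have $\ka_N(z,w)=O(N^{-\infty})$.
\end{lem}

\begin{proof}
For $\dist(z,w)\ge\delta$, Theorem \ref{kernel}(i),(ii) give
$T_N=O(N^{-\infty})$ and $A_N=O(N^2)$, which proves the last statement.

Otherwise, use the scaled coordinates at $z$ on both factors, and evaluate all
derivatives at the point $(0,v)$ representing $(z,w)$. Thus
$|v|=r<\delta\sqrt N$. Write $\ocal(g)$ for a quantity that is
$O(g\,(1+r)^{-q})$ for every $q$. By Theorem \ref{kernel}(i),(iii),
\begin{equation}\label{p}
\nabla^ap_\infty=\ocal(1)\,,\qquad\nabla^a(p_N-p_\infty)=\ocal(N^{-1/2})
\qquad(0\le a\le4)\,.
\end{equation}
We claim that for $1\le a\le4$,
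\begin{equation}\label{Li}
\nabla^a\Li_2(p_\infty)=\ocal(r^{-2})\,,\qquad
\nabla^a\big[\Li_2(p_N)-\Li_2(p_\infty)\big]=\ocal(N^{-1/2}r^{-2})\,.
\end{equation}
By the chain rule, $\nabla^a\Li_2(p)$ is a sum of products
\begin{equation}\label{chain}
\Li_2^{(l)}(p)\;\nabla^{a_1}p\cdots\nabla^{a_l}p\,,\qquad
l\ge1,\quad a_i\ge1,\quad a_1+\dots+a_l\le4\,.
\end{equation}
If $r\ge1$, then $p_\infty$ and $p_N$ lie in $[0,\frac12]$ for large $N$. Since
$\Li_2$ is smooth on this interval, \eqref{Li} follows from \eqref{p}.

Let $r\le1$. Both $p_N$ and $p_\infty$ attain their maximum value $1$ at $(0,0)$,
so their gradients vanish there. By \eqref{p} and Taylor's formula,
$$p_N-p_\infty=O(N^{-1/2}r^2)\,,\qquad\nabla(p_N-p_\infty)=O(N^{-1/2}r)\,,\qquad
\nabla p_\infty=O(r)\,.$$
In particular, $1-p_\infty$ and $1-p_N$ are at least $r^2/2$ for large $N$. From
$\Li_2'(x)=-x^{-1}\log(1-x)$ we get, for $0\le x\le1-r^2/2$,
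$$\Li_2'(x)=O(r^{-2})\,,\qquad\Li_2^{(l)}(x)=O(r^{2-2l})\quad(l\ge2)\,.$$
At least $2l-4$ of the $a_i$ equal $1$, so each product \eqref{chain} with
$p=p_\infty$ is $O(r^{-2})$. When $p_\infty$ is replaced by $p_N$, each factor
changes by $O(N^{-1/2})$ times the bound just used for it; for the first factor,
the mean value theorem bounds the change by $O(r^{-2l}\cdot N^{-1/2}r^2)$. This
proves \eqref{Li}.

In the scaled coordinates, the forms $N\om$ and $\pi\al_N$ equal
$\om_0+O(N^{-1/2}(1+r))$. The coefficients of the differential operator $dd^c$,
which has no term of order zero, differ from the Euclidean ones by the same
amount. Hence \eqref{Li} gives
$$T_\infty=\ocal(r^{-2})\,,\qquad T_N-T_\infty=\ocal(N^{-1/2}r^{-2})\,.$$
Multiply \eqref{kappa} by $N^{2m-2k}$, so that $dV$ and $\Phi$ are formed from
$N\om$ and $\ka_N$ becomes $N^{-2k}\ka_N$. Every term of the expanded bracket
contains between $1$ and $m$ factors $T_N$. Therefore
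$\ka_\infty=\ocal(r^{-2m})$ and
$N^{-2k}\ka_N-\ka_\infty=\ocal(N^{-1/2}r^{-2m})$.
\end{proof}

\section{Variance of zeros in a domain: Proof of Theorems \ref{number} and
\ref{volume}}\label{s-number}

It remains to integrate functions of the distance over $U\times U^c$. For
$x\in\C^m=\R^{2m}$, let $x_1^+$ denote the positive part of the first real
coordinate.

\begin{lem}\label{cross}
Let $U$ be as in Theorem \ref{number}. Let $f$ be a Borel function on
$(0,\infty)$ that vanishes on $[\delta,\infty)$ and satisfies
$\int_{\R^{2m}}|f(|x|)|\,|x|\,dx<\infty$. Then
$$\int_U\int_{U^c}f(\dist)\,dV\,dV
=\vol_{2m-1}(\partial U)\int_{\R^{2m}}f(|x|)\,x_1^+\,dx
+O\left(\int_{\R^{2m}}|f(|x|)|\,|x|^2\,dx\right),$$
with an implied constant independent of $f$.
\end{lem}

\begin{proof}
Give the unit tangent bundle $SM$ the Liouville measure $d\lambda=dV\,d\theta$,
and let
$$W_t=\{(z,\theta)\in SM:\ z\in U,\ \exp_z(t\theta)\notin U\}\,.$$
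In geodesic polar coordinates, the double integral is
$\int_0^\delta f(t)\,t^{2m-1}(1+O(t))\,\lambda(W_t)\,dt$. So it suffices to show
that, as $t\to0$,
\begin{equation}\label{W}
\lambda(W_t)=t\,\vol_{2m-1}(\partial U)\int_{S^{2m-1}}\theta_1^+\,d\theta
+O(t^2)\,.
\end{equation}

Locally, $\partial U$ lies in a finite union of hypersurfaces $\{F_a=0\}$, where
the $F_a$ are $\ccal^2$ functions with nonzero, pairwise independent
differentials. (They define the hyperplanes spanned by the facets of the cone.)
Let $\Sigma$ be the set of boundary points near which $U$ is one side of a
$\ccal^2$ hypersurface, and let $\n$ be the outer unit normal on $\Sigma$. A
boundary point where only one $F_a$ vanishes belongs to $\Sigma$. Hence
$\partial U\smallsetminus\Sigma$ lies in finitely many submanifolds of real
codimension $2$, and almost every geodesic avoids it.

Call $(y,\theta)\in SM|_\Sigma$ {\it good\/} if $\langle\theta,\n\rangle\ne0$ and
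$\exp_y(\tau\theta)\notin\partial U$ for $0<|\tau|\le t$. The remaining pairs
have measure $O(t)$ in $SM|_\Sigma$. Indeed, by compactness this is a local
statement. By Taylor's formula, there is a constant $C$ such that a pair with
$F_a(y)=0$ is good as soon as
$$|dF_a(\theta)|>Ct\qquad\text{and}\qquad|F_b(y)|>Ct\quad\text{for all }b\ne a\,.$$
The first condition excludes a set of directions of measure $O(t)$. The second
excludes a subset of $\{F_a=0\}$ of measure $O(t)$, because $dF_a$ and $dF_b$ are
independent.

Let $g^\tau$ be the geodesic flow, and define
$$G:SM|_\Sigma\times(0,t]\to SM\,,\qquad G(y,\theta,\tau)=g^{-\tau}(y,\theta)\,.$$
The Jacobian of $G$ is $|\langle\theta,\n\rangle|$. This is Santal\'o's formula:
it is clear at $\tau=0$, and $g^\tau$ preserves $\lambda$. A segment from $U$ to
$U^c$ meets $\partial U$, so the image of $G$ contains almost all of $W_t$. The
pairs that are not good contribute $O(t^2)$ to the measure of this image. Over
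the good pairs $G$ is injective, and $G(y,\theta,\tau)\in W_t$ if and only if
$\langle\theta,\n\rangle>0$. Integrating the Jacobian gives \eqref{W}.
\end{proof}

Now let $f=O(\rho)$, with $\rho$ as in Lemma \ref{scaling}, and note that
$\int_{\R^{2m}}\rho(|x|)\,(|x|+|x|^2)\,dx<\infty$. Apply Lemma \ref{cross} to
$f(\sqrt N\,t)$, cut off at $t=\delta$, and rescale $x$. The omitted region
$|x|\ge\delta\sqrt N$ is absorbed in the remainder, since
$|x|\le|x|^2/(\delta\sqrt N)$ there. We obtain
\begin{multline*}
\int_{(U\times U^c)\cap\{\dist<\delta\}}f\big(\sqrt N\dist\big)\,dV\,dV\\
=N^{-m-1/2}\left[\vol_{2m-1}(\partial U)\int_{\R^{2m}}f(|x|)\,x_1^+\,dx
+O(N^{-1/2})\right].
\end{multline*}
Insert Lemma \ref{scaling} into Theorem \ref{offdiag}, and use this formula with
$f=\ka_\infty$ for the main term and with $f=\rho$ for the error. The result is
the asymptotic formula of Theorem \ref{volume}, with
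\begin{equation}\label{nuint}
\nu_{mk}=-\int_{\R^{2m}}\ka_\infty(|x|)\,x_1^+\,dx\,.
\end{equation}

\subsection{Value and positivity of the constants $\nu_{mk}$}

Define $H$ by $H(|x|)=\frac1{16}\Delta^2e^{-|x|^2}$, where $\Delta$ is the
Laplacian on $\R^{2m}$.

\begin{lem}\label{model}
For $r>0$, we have $\ka_\infty(r)=\sum_{n\ge1}b_n\,H(\sqrt n\,r)$, with $b_n$ as
in \eqref{nu}.
\end{lem}

\begin{proof}
Put $x=v-u\ne0$ and $\e(\zeta)=\exp(2i\operatorname{Re}\zeta)$. Let
$\xi,\xi_1,\xi_2,\dots$ be independent standard complex Gaussian vectors in
$\C^m$. Then
$$e^{-|x|^2}=\E\,\e(\xi\cdot x)\,,\qquad
H(|x|)=\E\big[\e(\xi\cdot x)\,|\xi|^4\big]\,.$$
Let $\om_\xi=\frac i2(\xi\cdot du)\wedge\overline{(\xi\cdot du)}$.
Differentiating $\Li_2(p_\infty)=\sum n^{-2}\,\E\,\e(\sqrt n\,\xi\cdot x)$ term by
term gives
$$T_\infty=\pi^{-2}\sum_{n=1}^\infty
\E\big[\e(\sqrt n\,\xi\cdot x)\;\om_\xi\boxtimes\om_\xi\big]\,.$$
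The series converges absolutely, since its terms are derivatives of
$n^{-2}e^{-n|x|^2}$. We also have
$$\om_{\xi_1}\wedge\dots\wedge\om_{\xi_j}\wedge\om_0^{m-j}
=(m-j)!\;|\xi_1\wedge\dots\wedge\xi_j|^2\,dV\,,$$
because this is clear for orthogonal vectors and both sides depend only on
$\xi_1\wedge\dots\wedge\xi_j$. Hence the density of
$T_\infty^j\wedge(\om_0\boxtimes\om_0)^{m-j}$ is
\begin{equation}\label{density}
\frac{(m-j)!^2}{\pi^{2j}}\sum_{n_1,\dots,n_j\ge1}
\E\Big[\e\big((\sqrt{n_1}\,\xi_1+\dots+\sqrt{n_j}\,\xi_j)\cdot x\big)\,
|\xi_1\wedge\dots\wedge\xi_j|^4\Big]\,.
\end{equation}

Let $n=n_1+\dots+n_j$. Apply to $(\xi_1,\dots,\xi_j)$ a real orthogonal
$j\times j$ matrix with first row $(\sqrt{n_1/n},\dots,\sqrt{n_j/n}\,)$. This
preserves both the joint law and $|\xi_1\wedge\dots\wedge\xi_j|$, so the
exponential in \eqref{density} may be replaced by $\e(\sqrt n\,\xi_1\cdot x)$.
Given $\xi_1,\dots,\xi_{a-1}$, the component of $\xi_a$ orthogonal to them is a
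standard Gaussian vector in dimension $q=m-a+1$, and its length has fourth moment
$q(q+1)$. Integrating out $\xi_j,\dots,\xi_2$ in turn, we find that the
expectation in \eqref{density} is
$$H(\sqrt n\,|x|)\prod_{q=m-j+1}^{m-1}q(q+1)
=\frac{m!\,(m-1)!}{(m-j)!\,(m-j+1)!}\;H(\sqrt n\,|x|)\,.$$
There are $\binom{n-1}{j-1}$ tuples with sum $n$, so \eqref{density} equals
$$\frac{m!\,(m-1)!}{\pi^{2j}\,(m-j+1)}\sum_{n=1}^\infty\binom{n-1}{j-1}
H(\sqrt n\,|x|)\,.$$
By \eqref{kappa}, $\ka_\infty$ is obtained on multiplying this by
$\binom kj\pi^{2j-2k}/(m-k)!^2$ and summing over $1\le j\le k$.
\end{proof}

Integration in $x_2,\dots,x_{2m}$ removes every term of $\Delta^2$ except
$\partial^4/\partial x_1^4$. Therefore
$$\int_{\R^{2m}}H(|x|)\,x_1^+\,dx
=\frac{\pi^{m-1/2}}{16}\int_0^\infty t\,\frac{d^4}{dt^4}e^{-t^2}\,dt
=\frac{\pi^{m-1/2}}{16}\,\frac{d^2}{dt^2}e^{-t^2}\Big|_{t=0}
=-\frac{\pi^{m-1/2}}8\,.$$
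Replacing $H(|x|)$ by $H(\sqrt n\,|x|)$ multiplies this integral, and likewise
that of the absolute value, by $n^{-m-1/2}$. Since $b_n=O(n^{k-1})$ and $k\le m$,
the series of Lemma \ref{model} may be integrated term by term in \eqref{nuint}.
This gives \eqref{nu}. Every $b_n$ is positive, and $b_n=\pi^{-2}$ when $k=1$.
Theorems \ref{number} and \ref{volume} follow. \qed

\begin{rem}
The explicit formula for $\nu_{mk}$ in \cite[\S4.1]{SZ3} reduces to \eqref{nu} by
means of the identities
$$\frac1{(e^{r^2}-1)^{j}}=\sum_{n\ge1}\binom{n-1}{j-1}e^{-nr^2}\,,\qquad
\sum_{l=1}^j\frac{(m-l)!}{(j-l)!}=\frac{m!}{(j-1)!\,(m-j+1)}\,.$$
\end{rem}

\end{document}
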